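\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\def \Z {\mathbf{Z}}
\def \Sig {\Sigma}
\def \la {\langle}
\def \ra {\rangle}
\def \bd {\partial}
\def \x {\times}
\def \sm {\smallsetminus}
\def \cS {\mathcal{S}}

\begin{document}

\title{Knotted 2-spheres whose branched covers are all standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We construct infinitely many topologically knotted smooth $2$-spheres in $S^4$ for which every finite branched cover is diffeomorphic to the standard $4$-sphere.
\end{abstract}
\maketitle

\section{Introduction}

This paper shows that a $2$-sphere in $S^4$ can be knotted although all of its branched covers are standard. By a {\it $2$-knot} we mean a smoothly embedded oriented $2$-sphere $K\subset S^4$. We write $\pi(K)$ for the fundamental group of its complement and $\Sig_n(K)$ for its $n$-fold cyclic branched cover. Nothing of the kind happens for knots in $S^3$. By the solution of the Smith conjecture \cite{MB}, a classical knot is trivial as soon as one cyclic branched cover of degree $n\ge2$ is simply connected. Goldsmith asked whether two different prime knots can have the same cyclic branched covers in every degree \cite[Problem 1.27]{Ki}, and Kojima \cite{Ko} showed that they cannot.

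In dimension four one cover does not suffice. Giffen \cite{Gi} found counterexamples to the Smith conjecture in $S^4$ of odd period, and Gordon \cite{Go1} and Sumners \cite{Su} found them for every period. Pao \cite{Pa} proved that if $K$ is a $q$-twist-spun knot, then $\Sig_n(K)\cong S^4$ for all $n$ prime to $q$. These results leave open whether the covers, taken all together, detect the unknot. This is the most basic case of Goldsmith's question for $2$-knots.

Twist-spun knots cannot decide the question, because for $q\ge2$ the $q$-fold cover of the $q$-twist spin of a nontrivial knot is never simply connected. More generally, if $\pi(K)$ has a noncyclic finite quotient in which the meridian has order $n$, then $\Sig_n(K)$ is not simply connected. Nor is it enough to rule out such quotients. Baumslag's group \cite{Ba} has only cyclic finite quotients and is the group of a $2$-knot, but the branched covers of that knot have Higman's groups \cite{Hi} as their fundamental groups, and these are infinite for $n\ge4$.

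We prove that the answer is no.

\begin{thm}\label{main} There are $2$-knots $K_1,K_2,\dots$ in the standard $S^4$ with the following properties.
\begin{itemize}
\item[(a)] $\Sig_n(K_r)$ is diffeomorphic to $S^4$ for every $n\ge1$, and every connected finite cover of $S^4\sm K_r$ is cyclic.
\item[(b)] The groups $\pi(K_r)$ are nonabelian and pairwise nonisomorphic.
\item[(c)] No $K_r$ is a connected sum of two knots with noncyclic groups.
\end{itemize}
\end{thm}

We know of no earlier example of a $2$-knot with noncyclic group whose cyclic branched covers are all simply connected. Smoothly knotted spheres with group $\Z$ have recently been announced (see \cite{Ni} for the statement). Their covers are simply connected, but those knots are topologically trivial. Exotic $4$-spheres have been announced as well (see \cite{Wa}), so the diffeomorphisms in (a) should not be expected to follow from simple connectivity. We construct them directly and use neither announcement.

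The first knot is easy to describe. The group of the $3$-twist-spun trefoil $J$ contains an element $s$ of order two which commutes with a meridian $m$. Then
\[ \pi(K_1)=\la\, \pi(J),\,t \mid m=b^2\,t\,b^{-1}t^{-1}\,\ra,\qquad b=(t^{-1}s\,t\,s)^2, \]
and $t$ is a meridian of $K_1$. Since $m$ commutes with $s$, the one relation implies a second, $tb^2t^{-1}=b^4$. When $t$ has finite order, the two together force $m^2=1$, and the group collapses. Three familiar ingredients enter here. The word $b^2tb^{-1}t^{-1}$ is the relator of Fox's Example 10 \cite{Fo}. Using an element conjugate to its square to destroy quotients is the idea of Higman and Baumslag. The collapse of a twist-spun knot group when the order of the meridian is prime to the twist underlies the work of Giffen and Gordon.

For each $n\ge2$ the deck transformations give a smooth action of $\Z_n$ on the standard $S^4$ with a knotted fixed sphere. Thus Theorem~\ref{main} provides counterexamples to the Smith conjecture of every period, all with the same orbit space and the same branch set.

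The theorem also applies to other surfaces. Say that two surfaces in a $4$-manifold {\it have the same branched covers} if there is a degree-preserving bijection between the connected finite covers of their complements, regular or not, such that corresponding branched covers are diffeomorphic.

\begin{thm}\label{surfaces} Let $F$ be a closed connected oriented surface in a closed connected oriented smooth $4$-manifold $X$, and suppose that its meridian has infinite order in $\pi_1(X\sm F)$. Then infinitely many surfaces of the same genus and homology class, with pairwise nonisomorphic groups, have the same branched covers as $F$. In particular, no $2$-knot is determined by its branched covers.
\end{thm}

\section{Surgery on circles}

All manifolds and maps below are smooth. We start with the operation from which both the knots and their covers are built. Let $M$ be a closed connected oriented $4$-manifold. An embedded circle in $M$ has two framings up to homotopy, and surgery replaces a framed neighborhood $S^1\x D^3$ by $D^2\x S^2$.

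By general position, any elements $\rho_1,\dots,\rho_n\in\pi_1(M)$ are represented by disjoint embedded circles, and any two systems of circles representing the same conjugacy classes are ambiently isotopic. Removing the circles does not change the fundamental group, so surgery on them gives a manifold with group $\pi_1(M)/\la\!\la\rho_1,\dots,\rho_n\ra\!\ra$. Let
\[ \cS(M;\rho_1,\dots,\rho_n) \]
be the set of diffeomorphism types obtained in this way, using all choices of framings. It depends only on the conjugacy classes of the $\rho_i^{\pm1}$.

The next observation is a form of the correspondence between handle slides and moves on relators used by Andrews and Curtis \cite{AC}.

\begin{prop}\label{slide} Suppose that $\rho_j$ and $\rho_j'$ have the same image in the quotient of $\pi_1(M)$ by the normal closure of the elements $\rho_i$, $i\ne j$. Then replacing $\rho_j$ by $\rho_j'$ does not change $\cS(M;\rho_1,\dots,\rho_n)$.
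\end{prop}

\begin{proof} Choose framed circles for the $\rho_i$, $i\ne j$, and let $M'$ be the result of surgery on them. Represent $\rho_j$ and $\rho_j'$ by circles $\gamma$ and $\gamma'$ outside the surgered neighborhoods. By hypothesis $\gamma$ and $\gamma'$ are freely homotopic in $M'$, and so they are ambiently isotopic in $M'$. The isotopy matches the two framings of $\gamma$ with the two framings of $\gamma'$. Hence surgeries on $\gamma$ and on $\gamma'$ produce the same manifolds.
\end{proof}

For a $2$-knot $J$, let $M(J)$ be the manifold obtained from $S^4$ by replacing a neighborhood $D^2\x S^2$ of $J$ with $S^1\x D^3$. Its fundamental group is $\pi(J)$, and the circle $S^1\x\{0\}$ represents a meridian $m$. One framing of this circle undoes the construction, and the other gives the {\it Gluck twist} of $S^4$ along $J$. These are the members of $\cS(M(J);m)$.

\section{Twist-spinning and an involution}

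Let $k$ be a knot in $S^3$ with meridian $m$, and let $q\ge1$. Zeeman's $q$-twist spin of $k$ is a $2$-knot whose group is obtained from $\pi_1(S^3\sm k)$ by making $m^q$ central. The element $m$ is a meridian of this $2$-knot, and the commutator subgroup of its group is the fundamental group of the $q$-fold cyclic branched cover of $k$ \cite{Ze}. We need one theorem about the smooth topology of these knots.

\begin{prop}[\cite{Go2}; see also \cite{Pa}]\label{gluck} The Gluck twist of $S^4$ along a twist-spun knot $J$ is diffeomorphic to $S^4$. Hence $\cS(M(J);m)=\{S^4\}$.
\end{prop}

Fix $r\ge1$. From now on $J$ is the $3$-twist spin of the connected sum of $r$ trefoils, and $A=\pi(J)$. The $3$-fold branched cover of the trefoil has the quaternion group $Q$ of order $8$ as its fundamental group, so for $r=1$ we have $A=Q\rtimes\la m\ra$. In general $A$ is the free product of $r$ copies of this group amalgamated along $\la m\ra$. That is,
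\[ A=(Q_1*\dots*Q_r)\rtimes\la m\ra, \]
where each $Q_j\cong Q$ is normalized by $m$, and $m^3$ is central. A finite subgroup of $A$ lies in $Q_1*\dots*Q_r$ and is conjugate into one of the factors. It follows that $A$ has exactly $r$ conjugacy classes of subgroups isomorphic to $Q$.

Let $s$ be the unique element of order two in $Q_1$. It lies in the commutator subgroup of $A$ and commutes with $m$. Thus $\la s,m\ra\cong\Z_2\x\Z$.

\begin{prop}\label{involution} Let $A\to\Gamma$ be a homomorphism, and denote the images of $s$ and $m$ by the same letters. Suppose that $m=uv^{-1}$ in $\Gamma$, where $sus=u^{-1}$ and $svs=v^{-1}$. Then $u^2=v^2$. If moreover $v=1$, then $s=1$ in $\Gamma$.
\end{prop}

\begin{proof} Since $s$ commutes with $m$, we have $uv^{-1}=sms=u^{-1}v$, which says that $u^2=v^2$. If $v=1$, then $m^2=u^2=1$. In that case $m=m^3$ is central in the image of $A$. As $m$ normally generates $A$, the image is cyclic, and so it kills $s$.
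\end{proof}

\section{The knots and their groups}\label{knots}

Following Kervaire \cite{Ke}, we obtain a knot by surgery in the complement of an unknotted sphere. Let $U\subset S^4$ be an unknotted $2$-sphere with meridian $t$. Form $Y=S^4\# M(J)$ using a ball disjoint from $U$, so that
\[ \pi_1(Y\sm U)=\la t\ra*A. \]
For $i\in\Z$ put
\[ A_i=t^iAt^{-i},\qquad s_i=t^ist^{-i},\qquad m_i=t^imt^{-i},\qquad b_i=(s_{i-1}s_i)^2. \]
We shall use two properties of $b_i$ repeatedly. Conjugation by either $s_{i-1}$ or $s_i$ inverts it, and it becomes trivial in any quotient in which either $s_{i-1}$ or $s_i$ does. Now define
\[ \rho_i=m_i^{-1}\,b_i^2\,b_{i+1}^{-1}=t^i\rho_0t^{-i}. \]
Proposition~\ref{involution}, applied to $A_i$ with $u=b_i^2$ and $v=b_{i+1}$, shows that
\begin{equation}\label{hidden} \rho_i=1\quad\Longrightarrow\quad b_{i+1}^2=b_i^4. \end{equation}

Choose a circle $\gamma\subset Y\sm U$ representing $\rho_0$, and give it either framing. Let $Z$ be the result of surgery on $\gamma$, and let $K\subset Z$ be the image of $U$. We shall see in \S\ref{covers} that $Z\cong S^4$. The group of $K$ is
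\[ G=\pi_1(Z\sm K)=(\la t\ra*A)/\la\!\la\rho_0\ra\!\ra. \]
Each $b_i$ is a commutator and $m$ normally generates $A$. Hence the abelianization of $G$ is the map $G\to\Z$ which sends $t$ to $1$ and $A$ to $0$, and the commutator subgroup $G'$ is generated by the images of the $A_i$.

\begin{prop}\label{group} The group $A$ injects into $G$, and $G$ has exactly $r$ conjugacy classes of subgroups isomorphic to $Q$. The subgroup $G'$ is not a free product of two nontrivial groups.
\end{prop}

\begin{proof} We exhibit $G$ as the fundamental group of a graph of groups; the standard facts that we use about such groups are in \cite{Se}. Let
\[ P=\la p,q\mid p^8=q^4\ra,\qquad H=P\rtimes\la s\ra, \]
where $s$ has order two and inverts both $p$ and $q$. The group $P$ is an amalgam of two infinite cyclic groups. It is therefore torsion-free, and the elements $p$, $q$, and $w=p^4q^{-2}$ are nontrivial. Moreover,
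\[ sws=p^{-4}q^2=p^4p^{-8}q^2=p^4q^{-2}=w. \]
Thus $\la s,w\ra\cong\Z_2\x\Z$, and we may form the amalgam
\[ B=A*_{\Z_2\x\Z}H, \]
in which the two elements called $s$ are identified and $m$ is identified with $w$.

The involutions $ps$ and $s$ have product $p$, and the involutions $s$ and $sq$ have product $q$. Each pair therefore generates an infinite dihedral subgroup of $H$, and there is an isomorphism between these subgroups taking $ps$ to $s$ and $s$ to $sq$. Let $G^*$ be the corresponding HNN extension of $B$:
\[ G^*=\la\, B,\,t\mid t(ps)t^{-1}=s,\ \ tst^{-1}=sq\,\ra. \]
In $G^*$ we have $p=s_{-1}s_0$ and $q=s_0s_1$. So $G^*$ is generated by $A$ and $t$, and the relation $m=w$ reads $\rho_0=1$. Conversely, in $G$ the elements $p=s_{-1}s_0$ and $q=s_0s_1$ are inverted by $s$, satisfy $m=p^4q^{-2}$ and the two HNN relations, and satisfy $p^8=q^4$ by \eqref{hidden}. Hence $G\cong G^*$. In particular, $A$ and $H$ inject into $G$.

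The group $G$ now acts on a tree whose vertex stabilizers are the conjugates of $A$ and of $H$, and each edge stabilizer lies in a conjugate of $H$. Finite subgroups of $H$ have order at most two. A subgroup of $G$ isomorphic to $Q$ therefore fixes exactly one vertex, and the stabilizer of that vertex is conjugate to $A$. By uniqueness of the vertex, an element of $G$ which conjugates one such subgroup of $A$ to another lies in $A$. So $G$ has the same number of conjugacy classes of these subgroups as $A$, namely $r$.

Finally, suppose that $G'=\Gamma_1*\Gamma_2$ with both factors nontrivial. Call a conjugate of $\Gamma_1$ or $\Gamma_2$ in $G'$ a {\it factor}. Distinct factors intersect trivially, and an element of $G'$ which conjugates a nontrivial element of a factor into that same factor belongs to it.

Since $s_i$ has order two, it lies in some factor $F_i$. The element $m_i$ commutes with $s_i$, so $m_i\in F_i$. Since $m_i^3\ne1$ is central in $A_i$, it follows that $A_i\subset F_i$. In $H$ we have
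\[ p^4wp^{-4}=p^8q^{-2}p^{-4}=q^2p^{-4}=w^{-1}. \]
Conjugating by $t^i$, we see that $b_i^2$ inverts $m_i$, and so $b_i^2\in F_i$. By \eqref{hidden}, the element $b_{i+1}^2=b_i^4$ lies in both $F_i$ and $F_{i+1}$. It is nontrivial, being conjugate to $p^8$. Hence all the $F_i$ coincide. The $A_i$ generate $G'$, so $G'$ is a single factor, which is a contradiction.
\end{proof}

\section{Cyclic branched covers: Simplifying the surgery circles}\label{covers}

Fix $n\ge1$. Let $Z_n$ be the cover of $Z$ branched along $K$ which is determined by $G\to\Z\to\Z_n$. Note that $Z_1=Z$. We first give a surgery description of $Z_n$.

Let $Y_n$ be the cover of $Y$ branched along $U$ which is determined by sending $t$ to $1\in\Z_n$ and $A$ to $0$. The $n$-fold cover of $S^4$ branched along $U$ is $S^4$, and the ball used for the connected sum lifts to $n$ disjoint balls. Thus $Y_n$ is the connected sum of $n$ copies of $M(J)$. Its fundamental group is the kernel of $\la t\mid t^n\ra*A\to\Z_n$, that is,
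\[ \pi_1(Y_n)=A_0*A_1*\dots*A_{n-1}. \]
From here on subscripts are read mod $n$. The element $m_i$ is represented by the circle $S^1\x\{0\}$ in the $i$th copy of $M(J)$.

The exponent sum of $t$ in $\rho_0$ is zero. So $\gamma$ lifts to $n$ disjoint circles in $Y_n$, and these represent $\rho_0,\dots,\rho_{n-1}$. The cover $Z_n\to Z$ is trivial over the copy of $D^2\x S^2$ added in the surgery. Therefore
\begin{equation}\label{description} Z_n\in\cS(Y_n;\rho_0,\dots,\rho_{n-1}). \end{equation}

\begin{prop}\label{standard} For every $n\ge1$ the manifold $Z_n$ is diffeomorphic to $S^4$.
\end{prop}

\begin{proof} We claim that
\begin{equation}\label{claim} \cS(Y_n;\rho_0,\dots,\rho_{n-1})=\cS(Y_n;m_0^{-1},\dots,m_{n-1}^{-1}). \end{equation}
On the right-hand side the circles may be placed in different summands of $Y_n$. By Proposition~\ref{gluck}, each manifold on that side is then a connected sum of copies of $S^4$. So the proposition follows from \eqref{description} and \eqref{claim}.

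If $n=1$, all the $s_i$ are equal. Then $b_0=b_1=1$ and $\rho_0=m_0^{-1}$, and there is nothing to prove.

Suppose that $n\ge2$. Call an element of the form $m_i^{-1}b_{i+1}^{\,e}$, with $e\in\Z$, a {\it short relator of index $i$}. Apply Proposition~\ref{involution} to $A_i$ with $u=b_{i+1}^{\,e}$ and $v=1$. It shows that
\begin{equation}\label{short}
\text{killing a short relator of index $i$ kills $s_i$, and hence $b_i$ and $b_{i+1}$.}
\end{equation}
We change the relators one at a time, each time using Proposition~\ref{slide}.

\smallskip
{\it Step 1.} In the quotient of $\pi_1(Y_n)$ by $\rho_1,\dots,\rho_{n-1}$, the relation \eqref{hidden} holds for $i=1,\dots,n-1$. By induction,
\[ b_0^2=b_n^2=b_1^{2^n} \]
in this quotient. We may therefore replace $\rho_0=m_0^{-1}b_0^2b_1^{-1}$ by
\[ m_0^{-1}\,b_1^{2^n-1}, \]
which is a short relator of index $0$.

\smallskip
{\it Step 2.} Take $i=1,\dots,n-1$ in turn. The relator in position $i-1$ has already been made short of index $i-1$, so by \eqref{short} it kills $b_i$. We may therefore replace $\rho_i=m_i^{-1}b_i^2b_{i+1}^{-1}$ by $m_i^{-1}b_{i+1}^{-1}$, which is short of index $i$. At the end of this step, the relator in each position $i$ is short of index $i$.

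\smallskip
{\it Step 3.} Take $i=0,\dots,n-1$ in turn. Since $n\ge2$, position $i+1$ is different from position $i$. It holds a short relator of index $i+1$, which kills $b_{i+1}$ by \eqref{short}. We may therefore replace the relator $m_i^{-1}b_{i+1}^{\,e}$ in position $i$ by $m_i^{-1}$. The new relator is again short of index $i$, so the process continues to the last position.

\smallskip
This proves \eqref{claim}.
\end{proof}

The theorems of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{main}] The case $n=1$ of Proposition~\ref{standard} identifies $Z$ with $S^4$. Let $K_r$ be the $2$-knot corresponding to $K$. Then $\pi(K_r)=G$ and $\Sig_n(K_r)=Z_n\cong S^4$ for all $n$.

Let $G_n$ be the kernel of $G\to\Z_n$. The group $\pi_1(Z_n)$ is the quotient of $G_n$ by the normal closure of $t^n$, and it is trivial. Hence $G/\la\!\la t^n\ra\!\ra\cong\Z_n$. In any finite quotient of $G$ the element $t$ has finite order, so every finite quotient is cyclic. Every subgroup of finite index contains a normal subgroup of finite index, and is therefore one of the $G_n$. This proves (a).

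Part (b) is contained in Proposition~\ref{group}. For (c), suppose that $K_r=L_1\# L_2$. Then $G$ is the free product of $\pi(L_1)$ and $\pi(L_2)$ amalgamated along a meridian, and so $G'=\pi(L_1)'*\pi(L_2)'$. By Proposition~\ref{group}, one of these two factors is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surfaces}] Let $K=K_1$, and let $(B^4,D)$ be the pair obtained from $(S^4,K)$ by removing a standard open ball pair. The $d$-fold cyclic cover of $B^4$ branched along $D$ is $\Sig_d(K)\cong S^4$ with a smooth open ball removed. It is a $4$-ball by the disk theorem \cite{Pl}.

The surface $F\# K$ is obtained by replacing a standard ball pair in $(X,F)$ with $(B^4,D)$, and
\[ \pi_1(X\sm (F\# K))=\pi_1(X\sm F)*_{\la t\ra}G. \]
A homomorphism from this group to a finite group is cyclic on $G$. It therefore factors through the retraction onto $\pi_1(X\sm F)$ which abelianizes $G$. This gives a degree-preserving bijection between the connected finite covers of the two complements.

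Corresponding branched covers agree outside the ball. Over the ball, each of them is a disjoint union of $4$-balls. Every diffeomorphism of $S^3$ extends over the $4$-ball \cite{Ce}, so the two covers are diffeomorphic. By induction, the sum $F_j$ of $F$ with $j$ copies of $K$ has the same branched covers as $F$. It also has the same genus and homology class.

It remains to distinguish infinitely many of the $F_j$. A theorem of Bestvina and Feighn \cite{BF} gives, for each finitely presented group, a bound on the number of vertices in a reduced graph of groups decomposition with infinite cyclic edge groups. The group $\pi_1(X\sm F_j)$ is an amalgam of a chain of $j$ groups, namely $\pi_1(X\sm (F\# K))$ followed by $j-1$ copies of $G$. All edge groups are $\la t\ra$, which is infinite cyclic and is proper in each vertex group, so this decomposition is reduced. Hence each isomorphism type occurs for only finitely many $j$.
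\end{proof}

\section{Final comments}

Spinning carries Theorem~\ref{main} to every dimension $d\ge5$. Let $(B^4,D)$ be the ball pair of $K_r$, and consider the sphere $\bd(D\x B^{d-3})$ in $\bd(B^4\x B^{d-3})=S^d$. By van Kampen's theorem its group is $\pi(K_r)$. Each of its cyclic branched covers is the boundary of the product of a $4$-ball with $B^{d-3}$, and so is the standard $S^d$.

The groups in Theorem~\ref{main} are necessarily far from residually finite. Since finitely generated linear groups are residually finite, every finite-dimensional linear representation of $\pi(K_r)$, over any field, has cyclic image. Our argument depends on the involution $s$, and we do not know whether there is an example with torsion-free group or a ribbon example.

Finally, it is the branch set in the quotient that stays the same as $n$ varies. The fixed sphere in $\Sig_n(K_r)$ has group $G_n$. The normalizer of each quaternion subgroup of $G$ lies in a conjugate of $A$, and hence in $G_n$, so $G_n$ has exactly $rn$ conjugacy classes of such subgroups. For a given $r$ the fixed spheres are therefore knotted and pairwise inequivalent. One can ask instead for a single knotted sphere in $S^4$ which is the fixed set of a semifree $\Z_n$-action for every $n$. Sumners \cite{Su} showed that the infinite cyclic cover of its complement would be acyclic. We do not settle that question here.

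\end{document}
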